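\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}^\infty}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Tko}{\widetilde{ko}}
\newcommand{\TKO}{\widetilde{KO}}
\newcommand{\TKSp}{\widetilde{KSp}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[The eta invariant and groups of rank at most two]{The eta invariant and the real connective $K$-theory of finite groups of rank at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barrera-Yanez and Gilkey expressed $\Tko_{4k-1}(BG)$ through representation theory for quaternion groups $G$, by identifying it with the symplectic $K$ theory of a spherical space form. We prove this identification for every spherical space form of dimension $4k+3$. We then describe $\Tko_{4k-1}(BG)$ by characters for a class of groups which contains all groups with periodic cohomology and all finite subgroups of $SU(3)$. For odd $p$, the $p$-groups in this class are exactly those for which eta invariants detect $\Tko_{4k-1}(BG)$ for all $k$. They are the groups of rank at most two, apart from three groups of each order $3^r$ with $r\ge5$.
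\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite group and let $\Tko_*(BG)$ be the reduced real connective $K$ homology of its classifying space. A representation $\tau:G\to U(n)$ is {\it fixed point free} if $G$ acts freely on the unit sphere. The orbit manifold $M^{2n-1}(G,\tau)$ is then a {\it spherical space form}. Throughout, $k\ge1$. Having first treated cyclic $2$-groups, Barrera-Yanez and Gilkey \cite{BYG} proved:

\begin{theorem}\label{T1}
If $G$ is a quaternion $2$-group and $\tau:G\to U(2k+2)$ is fixed point free, then $\Tko_{4k-1}(BG)\cong\TKSp(M^{4k+3}(G,\tau))$.
\end{theorem}

Their proof computes the two sides separately with the eta invariant. Our first result supplies a map between them and removes the restriction on $G$.

\begin{theorem}\label{T2}
Let $\tau:G\to U(2k+2)$ be any fixed point free representation. Then $M=M^{4k+3}(G,\tau)$ is spin, and a spin structure determines isomorphisms of $RO(G)$ modules
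$$\Tko_{4k-1}(BG)\cong\TKSp(M),\qquad ko_{4k+3-j}(BG)\cong KO^j(M)\quad(j=1,2,3).$$
\end{theorem}

There is a dual form which holds for all finite groups. Put $A^\vee=\Hom(A,\Q/\Z)$.

\begin{theorem}\label{T3}
Let $G$ be any finite group. Let $Y$ be a finite complex of dimension at most $4k+3$ with a $(4k+1)$-connected map to $BG$. Then $\Tko_{4k-1}(BG)^\vee$ is naturally isomorphic to $\TKSp(Y)$ if $k$ is even, and to $\TKO(Y)$ if $k$ is odd.
\end{theorem}

These two theorems follow quickly from standard dualities. The point of Theorem \ref{T1}, however, is that its right hand side is given by representation theory. Our main concern is how far such a description extends when there is no space form.

Let $RU(G)$ be the complex representation ring. Let $RO(G)$ and $RSp(G)$ be the subgroups spanned by real and by quaternionic representations. A subscript $0$ means virtual dimension zero. Set
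$$R_k(G)=RO_0(G)\ \text{ for $k$ odd},\qquad R_k(G)=RSp_0(G)\ \text{ for $k$ even}.$$
For $\sigma\in R_k(G)$, the eta invariant of the Dirac operator twisted by $\sigma$ is a homomorphism $\Tko_{4k-1}(BG)\to\Q/2\Z$. Dividing by $2$ gives a map
$$\eta_k:R_k(G)\to\Tko_{4k-1}(BG)^\vee,$$
whose topological definition is recalled in Section \ref{S3}. It is onto exactly when eta invariants separate the elements of the finite group $\Tko_{4k-1}(BG)$.

For a complex representation $V$, let $\Delta(V)=\sum_i(-1)^i\Lambda^iV$; its character is $g\mapsto\det(I-V(g))$. If $P$ is a $p$-group, let $J_k(P)\subset R_k(P)$ be spanned by:
\begin{enumerate}
\item[(a)] the elements $z+\bar z$ with $z=\Ind_K^P(\Delta(V)W)$, where $V$ and $W$ are complex representations of a subgroup $K$ and $\dim V\ge 2k+1$;
\item[(b)] the elements $\Delta(V)W$, where $V$ and $W$ are complex representations of $P$, $\dim V=2k+2$, and $W$ carries a nondegenerate symmetric equivariant pairing $W\otimes W\to(\det V)^{-1}$.
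\end{enumerate}
For general $G$, let $J_k(G)$ consist of the $\sigma\in R_k(G)$ with $\sigma|_P\in J_k(P)$ for every Sylow subgroup $P$.

The {\it rank} of a $p$-group is the largest rank of an elementary abelian subgroup. We call a $2$-group {\it admissible} if it embeds in $U(2)$. For odd $p$, we call a $p$-group {\it admissible} if it is metacyclic, or if it has rank two and contains an abelian subgroup of index $p$.

\begin{theorem}\label{T4}
Let $G$ be a finite group whose Sylow subgroups of odd order are admissible.
\begin{enumerate}
\item If the Sylow $2$-subgroup is admissible, then for every $k\ge1$ the eta invariant induces an isomorphism
$$R_k(G)/J_k(G)\cong\Tko_{4k-1}(BG)^\vee.$$
\item If the Sylow $2$-subgroup is metacyclic, then for every $k\ge1$ the map $\eta_k$ is onto and $2\ker\eta_k\subset J_k(G)\subset\ker\eta_k$.
\end{enumerate}
\end{theorem}

Assertion (1) covers every group with periodic cohomology, whether or not it has a fixed point free representation. It also covers all finite subgroups of $U(2)$ and $SU(3)$, the groups $SL_3(\F_p)$, and the Mathieu group $M_{11}$. For $p$-groups of odd order the hypothesis cannot be weakened:

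\begin{theorem}\label{T5}
Let $p$ be odd and let $P$ be a $p$-group. The following are equivalent.
\begin{enumerate}
\item The map $\eta_k$ is onto for every $k$.
\item The map $\eta_k$ induces $R_k(P)/J_k(P)\cong\Tko_{4k-1}(BP)^\vee$ for every $k$.
\item The group $P$ is admissible.
\item Transfers of top Chern classes span $H^{2n}(P;\Z)$ for every $n\ge1$.
\end{enumerate}
For $p\ge5$ these conditions say that $P$ has rank at most two. For $p=3$ one must also exclude three groups of maximal class of each order $3^r$, $r\ge5$.
\end{theorem}

We do not determine the exact class of $2$-groups for which every $\eta_k$ is onto. Remark \ref{R} shows that it does not contain $Q_8\times Q_8$.

Detection by eta invariants for groups with periodic cohomology goes back to Botvinnik, Gilkey, and Stolz \cite{BGS}. The groups $ko_*(BG)$ have mostly been computed one family at a time. Bayen and Bruner \cite{BB} treated $Q_8$. Bruner and Greenlees \cite{BG} treated cyclic, quaternion, dihedral, and elementary abelian $2$-groups, among others, using representation theory and duality. See also \cite{MR} for the semidihedral group of order $16$ and \cite{BGR} for $\Z/4\times\Z/4$.

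Condition (4) is related to the conjecture of C.~B.~Thomas that Chern classes generate the even cohomology of a $p$-group of rank two. Huebschmann \cite{Hu} and Tezuka and Yagita proved it for metacyclic groups. Leary and Yagita \cite{LY} showed that for $p\ge5$ it is false, but becomes true when transfers are allowed. Thus Lemma \ref{Lmeta}, and the implication (3)$\Rightarrow$(4) for $p\ge5$, are essentially known. We give short proofs which also cover $p=3$. The use of transferred Euler classes follows Hopkins, Kuhn, and Ravenel \cite{HKR}. For groups of order $3^5$, transfers in $H^4$ were studied by computer in \cite{HKY}.

The paper is arranged as follows. Section \ref{S2} collects the algebra. In Section \ref{S3} we prove Theorems \ref{T2} and \ref{T3} and express the kernel and cokernel of $\eta_k$ through connective cohomology. Section \ref{S4} treats complex $K$ theory. In Section \ref{S5} we pass to real $K$ theory and prove Theorem \ref{T4}. Section \ref{S6} completes the proof of Theorem \ref{T5}.

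\section{The representation theory of $p$-groups}\label{S2}

Let $P$ be a $p$-group. We use two standard facts. First, Brauer induction in virtual dimension zero gives
\begin{equation}\label{brauer}
RU_0(P)=\operatorname{span}_\Z\{\Ind_K^P(1-\chi):K\subset P,\ \dim\chi=1\}.
\end{equation}
Second, let $N$ be normal in $K$ with $K/N$ cyclic. Then the sum of a $K$-orbit of irreducible representations of $N$ extends to $K$: one extends a member of the orbit to its stabilizer and induces.

\begin{lemma}\label{Lb}
Let $V$ be a complex representation of $P$ of dimension $2k+2$. The image of the restriction $\TKO{}^{4k+4}_P(S^V)\to KO_P^{4k+4}(pt)$ is spanned by the elements of type {\rm(b)} formed with $V$. In particular these lie in $R_k(P)$.
\end{lemma}

\begin{proof}
Complexification identifies $KO_P^{4k+4}(pt)$ with $RO(P)$ for $k$ odd and with $RSp(P)$ for $k$ even. The representation $V$ is spin for the double cover $\tilde P=\{(g,t):t^2=\det V(g)\}$. By the Thom isomorphism \cite{At}, $\TKO{}^{4k+4}_{\tilde P}(S^V)$ is free over $RO(\tilde P)$ on a class which restricts to $t^{-1}\Delta(V)$. The central element $(1,-1)$ acts by $-1$ on this class, and the $P$-equivariant group is the summand where it acts trivially. So the image is spanned by the products $t^{-1}\Delta(V)W'$, where $W'$ is a real representation on which $(1,-1)$ acts by $-1$. The representations $W=t^{-1}W'$ are exactly those allowed in (b).
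\end{proof}

\begin{lemma}\label{Lfin}
The quotient $R_k(P)/J_k(P)$ is a finite $p$-group.
\end{lemma}

\begin{proof}
If $\chi^q=1$, then $q(1-\chi)$ is divisible by $(1-\chi)^2$. Hence $q^{2k}(1-\chi)$ is divisible by $\Delta((2k+1)\chi)$. By (\ref{brauer}), a power of $p$ multiplies $\{z+\bar z:z\in RU_0(P)\}$ into $J_k(P)$. This group contains $2R_k(P)$. It equals $R_k(P)$ for odd $p$, since then no nontrivial irreducible representation is self-conjugate.
\end{proof}

\begin{lemma}\label{Lsum}
Let $t$ be a unit of $\Z/p^a$ whose order $q$ is a power of $p$. If $p=2$ and $a\ge2$, assume $t\ne-1$. Then $1+t+\dots+t^{q-1}$ generates the annihilator of $t-1$.
\end{lemma}

\begin{proof}
Assume $t\neq1$ and represent $t$ by an integer. If $p$ is odd or $t\equiv1$ mod $4$, let $e$ be the $p$-adic valuation of $t-1$. Then $q=p^{a-e}$ and the sum has valuation $a-e$. Otherwise $p=2$, $t-1$ has valuation $1$, and $t+1$ has valuation $e$ with $2\le e<a$. Then $q=2^{a-e}$ and the sum has valuation $a-1$.
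\end{proof}

For $r\ge5$ and $\epsilon\in\{0,1,2\}$, let $P(r,\epsilon)$ be the group of order $3^r$ and maximal class with generators $g,s_1,\dots,s_{r-1}$ and relations
\begin{equation}\label{pres}
[s_i,g]=s_{i+1},\quad s_i^3s_{i+1}^3s_{i+2}=1,\quad g^3=s_{r-1}^\epsilon,\quad[s_1,s_2]=s_{r-1}.
\end{equation}
Here $s_i=1$ for $i\ge r$, and all other pairs of the $s_i$ commute. This is the group $B(3,r;1,0,\epsilon)$ of \cite{DRV}. The following can be read off from Blackburn's classification; see \cite[Theorems A.1 and A.2]{DRV}.

\begin{theorem}\label{Tbl}
Let $p$ be odd and let $P$ be a $p$-group of rank at most two which is not metacyclic. Then $P$ has rank two and cyclic center. Either $P$ has an abelian subgroup of index $p$, or $P$ is one of the groups $P(r,\epsilon)$.
\end{theorem}

\section{The eta invariant, $K$ theory, and duality}\label{S3}

\begin{proof}[Proof of Theorem \ref{T2}]
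The stable tangent bundle of $M$ is the flat bundle defined by $\tau$. Thus $w_2(M)$ is the pullback of $c_1(\det\tau)$ mod $2$, and we may test its vanishing on a Sylow $2$-subgroup. If that subgroup is cyclic, then $\tau$ restricts to a sum of an even number of faithful characters, so $\det\tau$ is a square. If it is quaternion, then $\det\tau$ restricts trivially. Hence $M$ is spin.

The map $M\to BG$ is $(4k+3)$-connected. For $j\ge1$, Poincar\'e duality in $ko$ therefore gives
$$ko^j(M)\cong ko_{4k+3-j}(M)\cong ko_{4k+3-j}(BG).$$
These maps are linear over $ko^0(BG)$, and hence over $RO(G)$. The space representing $ko^j$ is the $(j-1)$-connected cover of the space representing $KO^j$. Since $\pi_iKO=0$ for $i=-1,-2,-3$, we have $ko^j(M)=KO^j(M)$ for $j\le3$ and $ko^4(M)=[M,BSp]=\TKSp(M)$. Finally, $ko_{4k-1}(pt)=0$.
\end{proof}

The Anderson dual of $KO$ is $\Sigma^4KO$, the duality being induced by the Kronecker pairing; see \cite{HS}. Let $I$ be the Anderson dual of $ko$. Its homotopy lies in degrees at most $0$. The dual of the cofiber of $ko\to KO$ has homotopy in degrees at least $4$. So dualizing $ko\to KO$ gives a cofiber sequence
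\begin{equation}\label{cof}
\Sigma^4ko\to\Sigma^4KO\to I.
\end{equation}
The groups $\Tko_n(BG)$ are finite, so $\tilde I^{4k}(BG)=\Tko_{4k-1}(BG)^\vee$.

\begin{proof}[Proof of Theorem \ref{T3}]
We may assume that $BG$ is obtained from $Y$ by attaching cells of dimension at least $4k+2$. Then $I^j(BG,Y)=0$ for $j\le4k+1$, so $\tilde I^{4k}(BG)=\tilde I^{4k}(Y)$. Since $\dim Y\le4k+3$, the groups $ko^{4k+4}(Y)$ and $ko^{4k+5}(Y)$ vanish. By (\ref{cof}), $\tilde I^{4k}(Y)=\TKO{}^{4k+4}(Y)$.
\end{proof}

By the completion theorem \cite{AS}, $R_k(G)$ has dense image in $\TKO{}^{4k+4}(BG)$, and $KO^n(BG)=0$ for $n\equiv1$ mod $4$. Thus (\ref{cof}) gives an exact sequence
\begin{equation}\label{main}
ko^{4k+4}(BG)\to\TKO{}^{4k+4}(BG)\to\Tko_{4k-1}(BG)^\vee\to ko^{4k+5}(BG)\to0.
\end{equation}
We define $\eta_k$ as the composite of $R_k(G)\to\TKO{}^{4k+4}(BG)$ with the second arrow. It commutes with restriction and transfer. By the index theorem for flat bundles \cite{APS}, it agrees up to sign with the analytic invariant of the introduction; see also \cite{BGS}. Only the topological definition is used in the proofs.

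\begin{lemma}\label{Lred}\
\begin{enumerate}
\item The cokernel of $\eta_k$ is $ko^{4k+5}(BG)$. The kernel consists of those $\sigma$ whose class lifts to $ko^{4k+4}(BG)$.
\item We have $\eta_k(\sigma)=0$ if and only if $\eta_k(\sigma|_P)=0$ for all Sylow subgroups $P$.
\item If $\eta_k$ is onto for all Sylow subgroups of $G$, then it is onto for $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The second arrow of (\ref{main}) factors through a finite skeleton, so by density it has the same image as $\eta_k$. This proves (1). The transfer makes $BG$ a stable retract of the wedge of the spaces $BP$, with one Sylow subgroup for each prime. Hence $\bigoplus\Tko_{4k-1}(BP)\to\Tko_{4k-1}(BG)$ is onto and $ko^{4k+5}(BG)\to\bigoplus ko^{4k+5}(BP)$ is injective. This proves (2) and (3).
\end{proof}

\section{The groups $ku^*(BP)$}\label{S4}

From now on $P$ is a $p$-group and cohomology theories are completed at $p$. This does not change the reduced cohomology of $BP$. A hat denotes the tensor product with the $p$-adic integers $\Z_p$. Ordinary cohomology is integral unless coefficients are shown.

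We have $ku^0(BP)=\widehat{RU}(P)$, $ku^2(BP)=\widehat{RU}_0(P)$, and $ku^n(BP)=0$ for odd $n\le1$. The map $ku^n(BP)\to KU^n(BP)$ has finite kernel, because the fiber of $ku\to KU$ is bounded above and the reduced cohomology groups of $P$ are finite. So $ku^n(BP)$ is a finitely generated $\Z_p$ module, which is finite for odd $n$.

Let $v$ be the Bott class. The submodules $v^iku^{n+2i}(BP)$ vanish on higher and higher skeleta. They therefore have zero intersection and, by compactness, tend to zero $p$-adically.

Let $e(V)\in ku^{2\dim V}$ be the Euler class, normalized by $v^{\dim V}e(V)=\Delta(V)$. For $n\ge0$, let $\cE^{2n}(P)\subset ku^{2n}(BP)$ be the $\Z_p$ span of the classes
$$\tr_K^P\big(v^{\dim V-n}e(V)W\big),\qquad\dim V\ge n,$$
where $V$ and $W$ are complex representations of a subgroup $K$. These modules are preserved by multiplication by $v$ and by Euler classes. We say that $P$ is {\it good} if $ku^*(BP)$ vanishes in odd degrees and $ku^{2n}(BP)=\cE^{2n}(P)$ for all $n\ge0$. The last equality always holds for $n=0$, and by (\ref{brauer}) for $n=1$.

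\begin{lemma}\label{Lgood}
The group $P$ is good if and only if, for every $n\ge1$, the classes $\tr_K^Pc_n(V)$ with $\dim V=n$ span $H^{2n}(P)$.
\end{lemma}

\begin{proof}
These classes span the image of $\cE^{2n}(P)$. Consider the exact sequence
$$ku^{2n+2}(BP)\xrightarrow{v}ku^{2n}(BP)\to H^{2n}(P)\to ku^{2n+3}(BP)\xrightarrow{v}ku^{2n+1}(BP).$$
If $P$ is good, the second map is onto and the classes span. Conversely, suppose that they span. Then $v$ is injective in odd degrees, so the odd groups vanish. Also $ku^{2n}(BP)=\cE^{2n}(P)+v^iku^{2n+2i}(BP)$ for all $i$. Since $\cE^{2n}(P)$ is closed, $P$ is good.
\end{proof}

Let $L$ be a one dimensional representation of $P$ with kernel $N$, and let $S=EP\times_PS(L)$ be its circle bundle over $BP$. Then $S$ is the mapping torus of the self-map of $BN$ given by conjugation by an element $g$ which generates $P/N$. For any theory $T$ there is thus an exact sequence
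\begin{equation}\label{wang}
0\to T^{n-1}(BN)_g\to T^n(S)\to T^n(BN)^g\to0,
\end{equation}
where the subscript denotes coinvariants and the superscript invariants.

\begin{lemma}\label{Lcirc}
Suppose that $ku^*(BN)$ vanishes in odd degrees. Suppose also that for $n\ge1$ the module $ku^{2n}(BN)_g$ is torsion free and $ku^{2n}(BN)^g=\res\cE^{2n}(P)$. Then $P$ is good.
\end{lemma}

\begin{proof}
Use the Gysin sequence
$$ku^{m-2}(BP)\xrightarrow{e(L)}ku^m(BP)\to ku^m(S)$$
and induct on $m\ge2$. For odd $m$ the middle group is finite and the last is torsion free by (\ref{wang}), so the first map is onto. For even $m$, (\ref{wang}) shows that $\cE^m(P)$ maps onto the last group.
\end{proof}

\begin{lemma}\label{Lmeta}
If $N$ is cyclic, then $\cE^{2n}(P)$ maps onto $H^{2n}(N)^g$ for all $n\ge1$, and $P$ is good. Thus every metacyclic $p$-group is good.
\end{lemma}

\begin{proof}
Let $|N|=p^a$, let $\lambda$ be a faithful character of $N$, and write $g\lambda=\lambda^s$. Let $m$ be the order of $s$ mod $p^a$ and let $d=\gcd(m,n)$. Then $g$ acts on $H^{2n}(N)=\Z/p^a$ by $t=s^n$, which has order $q=m/d$.

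Let $K\supset N$ be the subgroup of index $q$. The $K$-orbit of $\lambda$ has $d$ elements, and its sum extends to a representation $U$ of $K$. The class $e(U)^{n/d}$ maps to a generator of $H^{2n}(N)$. Its transfer to $P$ maps to $1+t+\dots+t^{q-1}$ times that generator. By Lemma \ref{Lsum} this generates the invariants, unless $p=2$, $a\ge2$, and $t=-1$. In that case $n$ is odd and $s=-1$. Extend $\lambda^{2^{a-1}}$ and $\lambda+\bar\lambda$ to representations $\chi$ and $U'$ of $P$. Then $e(\chi)e(U')^{(n-1)/2}$ maps to the element of order two, which generates the invariants. This proves the first assertion.

Since $H^*(N)$ is concentrated in even degrees, so is $ku^*(BN)$, and
$$0\to ku^{2n+2}(BN)\xrightarrow{v}ku^{2n}(BN)\to H^{2n}(N)\to0$$
is exact. By the first assertion,
$$ku^{2n}(BN)^g=\res\cE^{2n}(P)+v\cdot ku^{2n+2}(BN)^g.$$
Iterating and passing to the limit gives $ku^{2n}(BN)^g=\res\cE^{2n}(P)$. The snake lemma shows that $v$ is injective on coinvariants. Hence $ku^{2n}(BN)_g$ embeds in $\widehat{RU}_0(N)_g$. This is torsion free, since $g$ permutes a basis of $RU_0(N)$. Now apply Lemma \ref{Lcirc}.
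\end{proof}

Let $N\subset SU(2)$ be a $2$-group with regular representation $\rho$. Let $e$ be the Euler class of the defining representation, in $ku^4(BN)$ or in $ko^4(BN)$. For $j\ge1$, multiplication by $e^j$ gives isomorphisms
\begin{equation}\label{per}
\begin{aligned}
\widehat{RU}(N)/\rho&\cong ku^{4j}(BN),&\widehat{RU}_0(N)&\cong ku^{4j+2}(BN),\\
\widehat{RO}(N)/\rho&\cong ko^{4j}(BN),&0=ko^1(BN)&\cong ko^{4j+1}(BN).
\end{aligned}
\end{equation}
Indeed, either connective cohomology of $S^{4j-1}/N$ vanishes above degree $4j-1$ and is $\Z_2$ in that degree. By the Gysin sequence, $e^j$ is bijective on groups of positive degree, and in degree zero it is onto with cyclic kernel. This kernel contains the indivisible element $\rho=\tr_1^N(1)$, so $\rho$ spans it.

\begin{lemma}\label{LU2}
Every finite $2$-subgroup of $U(2)$ is good.
\end{lemma}

\begin{proof}
Let $V$ be the defining representation and let $L=\det V$. Then $N=P\cap SU(2)$ is cyclic or quaternion, so $H^*(N)$ and $ku^*(BN)$ vanish in odd degrees. The class $e$ is the restriction of $e(V)$. By (\ref{per}), $ku^{4j}(BN)$ has the basis $\{e^j\sigma\}$ for $j\ge1$, and $ku^{4j+2}(BN)$ has the basis $\{e^j(\sigma-\dim\sigma)\}$ for $j\ge0$. Here $\sigma$ runs over the nontrivial irreducible representations of $N$. These bases are permuted by $g$. So the coinvariants are torsion free and the invariants are spanned by orbit sums. The orbit sums are restrictions of elements of $e(V)^j\cE^0(P)$ and $e(V)^j\cE^2(P)$. Lemma \ref{Lcirc} applies.
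\end{proof}

For odd $p$, let $b_n$ denote the truncated Brown--Peterson spectrum with coefficient ring $\Z_p[v_1,\dots,v_n]$. It is complex oriented, and the cofiber of $v_n$ on $b_n$ is $b_{n-1}$. The Adams summand $b_1$ is a retract of $ko$ and of $ku$, and $KU$ is a sum of even suspensions of $b_1[v_1^{-1}]$. The cofiber of $b_1\to b_1[v_1^{-1}]$ has homotopy in degrees at most $2-2p$. On the reduced cohomology of a connected space, this map is therefore bijective in degrees at most $2p-2$ and injective in degree $2p-1$.

\begin{lemma}\label{Lodd}
For odd $p$, every admissible $p$-group is good.
\end{lemma}

\begin{proof}
By Lemma \ref{Lmeta} and Theorem \ref{Tbl}, we may assume that $P$ is nonabelian of rank two, with cyclic center and an abelian subgroup $A$ of index $p$. Let $Z$ be the central subgroup of order $p$. There is a faithful irreducible representation $V$, of dimension $p$ and induced from $A$. Isotropy groups of the sphere $S(V)$ meet $Z$ trivially. So they have rank at most one and are cyclic.

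Let $C\neq Z$ be a subgroup of order $p$ and let $1\ne c\in C$. We claim that the character of $V$ vanishes at $c$. This is clear if $c\notin A$. If $c\in A$, then $C\times Z$ is the $p$-torsion subgroup of $A$ and is normal in $P$. As $c$ is not central, it is conjugate to $cz$ with $1\ne z\in Z$, and the claim follows. Thus $V^C$ is a line.

The set $\Sigma\subset S(V)$ of points with nontrivial isotropy is therefore the disjoint union of the circles $S(V^C)$. The stabilizer $P_C$ of such a circle acts on $V^C$ with cyclic kernel. By Lemma \ref{Lmeta} and (\ref{wang}), $P_C$ is good and $H^{2n}(P_C)\to H^{2n}_{P_C}(S(V^C))$ is onto. A group as a subscript denotes Borel cohomology.

{\it Odd degrees.} Suppose $m$ is the least odd integer with $b_1^m(BP)\ne0$. Comparison with the periodic theory gives $m\ge2p+1$. The restriction $b_1^m(BP)\to b^m_{1,P}(S(V))$ is injective, since its kernel is a quotient of $b_1^{m-2p}(BP)=0$. The further restriction to $\Sigma$ is injective, since the relative group is $b_1^m(S(V)/P,\Sigma/P)$ and $\dim S(V)<m$. But the composite factors through $\prod_Cb_1^m(BP_C)=0$. So $b_1^*(BP)$ vanishes in odd degrees. Consequently $b_1^{2n}(BP)\to H^{2n}(P)$ is onto.

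We now verify the criterion of Lemma \ref{Lgood} by induction on $n$.

{\it The range $0<n<p$.} By (\ref{brauer}), the reduced $K$ theory of $BP$ is spanned by the images of that of $\CP$ under the stable maps $\tr_K^P\circ\chi^*$. The same holds for the summand $b_1[v_1^{-1}]$, and hence for $b_1^{2n}$. So the classes $\tr_K^Pc_1(\chi)^n=\tr_K^Pc_n(n\chi)$ span $H^{2n}(P)$.

{\it The range $n\ge p$.} A class $y\in H^{2n}(P)$ vanishes on the $(2p-1)$-manifold $(S(V)-\Sigma)/P$. Its restriction to $H_P^{2n}(S(V))$ is therefore a pushforward from $\Sigma$. The circle $S(V^C)$ is the transverse zero set of a section of $V/V^C$, and its even classes come from $P_C$. The Gysin sequence of $V$ now gives
$$y=\sum_C\tr_{P_C}^P\big(c_{p-1}(V/V^C)\,y_C\big)+c_p(V)\,y'$$
with $y_C\in H^{2n-2p+2}(P_C)$ and $y'\in H^{2n-2p}(P)$. The classes $y_C$ and $y'$ are combinations of transferred top Chern classes, and hence so is $y$.
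\end{proof}

\section{The groups $\Tko_{4k-1}(BG)$}\label{S5}

Put $\nu=k+1$. Let $F(P)$ be the image of $ko^{4\nu}(BP)$ in $\TKO{}^{4\nu}(BP)=\hat R_k(P)$. For a virtual complex bundle $\xi$ of real rank $d$ over $X$, with Thom spectrum $X^\xi$, write
$$ko^n(X;\xi)=\Tko{}^{n+d}(X^\xi).$$
Let $h\in\pi_1ko$ be the Hopf class. Wood's cofiber sequence $\Sigma ko\to ko\to ku$ and the Thom isomorphism in $ku$ give an exact sequence
\begin{equation}\label{wood}
ku^{n-2}(BP)\xrightarrow{\mathbf r}ko^n(BP;\xi)\xrightarrow{h}ko^{n-1}(BP;\xi)\to ku^{n-1}(BP),
\end{equation}
in which $\mathbf r(vz)$ is the realification of $z$.

\begin{lemma}\label{LJ}
We have $\hat J_k(P)\subset F(P)$. If $P$ is good, then every $y\in ko^{4\nu}(BP)$ with $hy=0$ maps into $\hat J_k(P)$.
\end{lemma}

\begin{proof}
The image of $\mathbf r\,\cE^{4k+2}(P)$ in $\hat R_k(P)$ is the span of the elements of type (a). If $\dim V=2\nu$, then connectivity and the completion theorem give
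\begin{equation}\label{thom}
ko^0(BP;V)=\TKO{}^{4\nu}(BP^V)=\TKO{}_P^{4\nu}(S^V)\otimes\Z_p.
\end{equation}
Restrict to the zero section. By Lemma \ref{Lb}, the elements of type (b) lie in $F(P)$. The second assertion follows from (\ref{wood}).
\end{proof}

For odd $p$ we have $h=0$. Lemma \ref{LJ} and (\ref{wood}) then show:
\begin{equation}\label{goal}
P\text{ good},\ p\text{ odd}\quad\Longrightarrow\quad ko^{4\nu+1}(BP)=0\ \text{ and }\ F(P)=\hat J_k(P).
\end{equation}

Now let $p=2$, and let $L$, $N$, $S$, and $g$ be as in Section \ref{S4}. The cofibration $S^\xi\to BP^\xi\to BP^{\xi+L}$ of Thom spectra gives an exact sequence
$$ko^{n-2}(BP;\xi+L)\xrightarrow{a}ko^n(BP;\xi)\xrightarrow{i}ko^n(S;\xi)\xrightarrow{\partial}ko^{n-1}(BP;\xi+L).$$
Since $L$ is canonically trivial over $S$, there is a second restriction map
$$i':ko^n(BP;\xi+L)\to ko^n(S;\xi).$$

\begin{lemma}\label{Ltw}
We have $ha=0$ and $\partial i'=h$. If $P$ is good, then $i$ is injective in odd degrees, and the images of $i$ and $i'$ together span $ko^n(S;\xi)$ for even $n$.
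\end{lemma}

\begin{proof}
The maps $a$ and $\partial i'$ are natural and are linear over the twisted cohomology of the base. So they are multiplication by universal classes
$$a(1)\in ko^2(\CP;-L),\qquad\partial i'(1)\in ko^{-1}(\CP),$$
obtained by taking the universal line bundle and $\xi=-L$. Both $\Sigma^\infty\CP$ and $(\CP)^{-L}$ have filtrations whose quotients are even suspensions of the cone of $h$. By Wood's sequence, their $ko$ cohomology vanishes in odd degrees. Hence $ha(1)=0$ and $ko^{-1}(\CP)=\{0,h\}$. If $\partial i'(1)$ were zero, then $i'(1)$ would lift to a $ko$ Thom class for $-L$. This is impossible, since $w_2(L)\ne0$. So $\partial i'=h$.

If $P$ is good, then by (\ref{wood}) every twisted class of odd degree on $BP$ is a multiple of $h$. Thus $a$ vanishes in odd degrees. If $u\in ko^n(S;\xi)$ has even degree, then $\partial u=hw'=\partial i'w'$ for some $w'$. So $u-i'w'$ is in the image of $i$.
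\end{proof}

\begin{lemma}\label{Lvan}
If the $2$-group $P$ embeds in $U(2)$ or is metacyclic, then $ko^{4\nu+1}(BP)=0$.
\end{lemma}

\begin{proof}
Choose $L$ as in Lemma \ref{LU2} or Lemma \ref{Lmeta}. In both cases $P$ is good and $N$ embeds in $SU(2)$. By Lemma \ref{Ltw}, (\ref{wang}), and (\ref{per}), the finite group $ko^{4\nu+1}(BP)$ embeds in $ko^{4\nu}(BN)_g$. We show that this module is torsion free.

If $P\subset U(2)$, then conjugation by $g$ is an inner automorphism of $SU(2)$, so it fixes $e$. By (\ref{per}), $g$ permutes the basis $\{e^\nu\sigma\}$, where $\sigma$ runs over the nontrivial irreducible real representations of $N$. This settles the first case.

Now let $N$ be cyclic of order $2^a\ge2$, with $\lambda$ and $s$ as in Lemma \ref{Lmeta}. Put $\delta=2-\lambda-\bar\lambda$. The annihilator of $\delta^j$ is spanned by $\rho$. So by (\ref{per}), complexification identifies $ko^{4j}(BN)$ equivariantly with
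$$D_j=\delta^j\widehat{RO}(N)\subset\widehat{RU}(N)\qquad(j\ge1).$$
The ring $RO(N)/\delta$ is additively generated by $1$ and $\lambda^{2^{a-1}}$, with the single relation $2\lambda^{2^{a-1}}=2$. In it, $\rho=2^a-1+\lambda^{2^{a-1}}$. Hence $D_j/D_{j+1}$ is cyclic of order $2^{a+1}$, generated by $\delta^j$. Since $g\delta\equiv s^2\delta$ mod $\delta^2\Z[\delta]$, the element $g$ acts on this quotient by $s^{2j}$.

The length $m$ of the orbit of $\delta$ is the order of $s^2$ mod $2^{a+1}$, because $x\equiv\pm1$ mod $2^a$ if and only if $x^2\equiv1$ mod $2^{a+1}$. Put $d=\gcd(m,j)$ and $q=m/d$. The product
$$\mu=\prod_{0\le l<d}(g^{lq}\delta)^{j/d}$$
is fixed by $g^q$ and generates $D_j/D_{j+1}$. As $s^{2j}\equiv1$ mod $4$, Lemma \ref{Lsum} shows that the invariant element $\mu+g\mu+\dots+g^{q-1}\mu$ generates $(D_j/D_{j+1})^g$. By the snake lemma, $(D_{j+1})_g\to(D_j)_g$ is injective. Finally, $D_1=ko^4(BN)=\widehat{RSp}_0(N)$ has a basis permuted by $g$. So every $(D_j)_g$ is torsion free.
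\end{proof}

\begin{lemma}\label{Lgen}
If the $2$-group $P$ embeds in $U(2)$, then $F(P)=\hat J_k(P)$.
\end{lemma}

\begin{proof}
Let $V$ be the defining representation, $L=\det V$, and $\xi=\nu V$. Write $\zeta$ for the maps induced by the zero section of $\xi$. They commute with $i$ and $i'$.

We first show that $\zeta:ko^0(S;\xi)\to ko^{4\nu}(S)$ is onto. Since $P$ acts freely on $S(L)\times S(\xi)$, the sphere bundle of $\xi$ over $S$ is equivalent to a closed connected oriented $4\nu$-manifold $X$. The restriction from $ko^{4\nu}(S)$ to $ko^{4\nu}(X)=H^{4\nu}(X)=\Z_2$ factors through the finite group $H^{4\nu}(S)$. So it is zero, and $\zeta$ is onto.

Let $y\in ko^{4\nu}(BP)$. By Lemma \ref{Ltw} we can write
$$iy=\zeta(iw+i'w'),\qquad w\in ko^0(BP;\xi),\quad w'\in ko^0(BP;\xi+L).$$
Put $y'=y-\zeta w$, so that $iy'=i'\zeta w'$. Applying $\partial$ gives $h\zeta w'=0$. Hence $i(hy')=0$, and so $hy'=0$ by Lemma \ref{Ltw}. By Lemma \ref{LJ}, $y'$ maps into $\hat J_k(P)$. By (\ref{thom}) and Lemma \ref{Lb}, so does $\zeta w$.
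\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By Lemma \ref{Lred} we may assume that $G=P$ is a $p$-group. Then $\eta_k$ has cokernel $ko^{4\nu+1}(BP)$ and kernel $R_k(P)\cap F(P)$. By Lemma \ref{Lfin}, $R_k(P)\cap\hat J_k(P)=J_k(P)$. Assertion (1) now follows from Lemma \ref{Lodd} and (\ref{goal}) for odd $p$, and from Lemmas \ref{Lvan} and \ref{Lgen} for $p=2$. Assertion (2) follows in addition from Lemmas \ref{Lmeta}, \ref{Lvan}, and \ref{LJ}, since $2h=0$.
\end{proof}

\section{Classes which the eta invariant does not detect}\label{S6}

We use two results on the theory $b_2$, for $p$ odd.
\begin{enumerate}
\item[(i)] (Strickland \cite[Section 2]{St}.) Let $E=(\Z/p)^3$. Let $U$ be the sum of the $1+p+p^2$ nontrivial characters of $E$ whose last nonzero coordinate is $1$. Then the Euler class of $U$ in $b_2^*(BE)$ is annihilated by $v_2$.
\item[(ii)] (Mathew, Naumann, and Noel \cite[Sections 3 and 5]{MNN}.) An element of $b_2^*(BP)$ is nilpotent if it restricts to zero on every elementary abelian subgroup and on every abelian subgroup of rank at most two.
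\end{enumerate}

\begin{lemma}\label{Lrank}
If $p$ is odd and $P$ has rank at least three, then there are infinitely many $k$ for which $\eta_k$ is not onto.
\end{lemma}

\begin{proof}
By \cite[Theorem 5.4.15]{Go}, $P$ has a normal subgroup $E\cong(\Z/p)^3$. Let $e\in b_2^*(BP)$ be the Euler class of $V=\Ind_E^PU$. Since $V^E=0$, the image of $e$ in $H^*(E;\F_p)$ is a product of nonzero linear forms in the polynomial generators. So $e$ is not nilpotent.

If a subgroup $A$ does not contain $E$, then $U^{A\cap E}\ne0$. Hence $V^A\ne0$ and $e|_A=0$. If $A\supset E$ is elementary abelian, then $V|_A$ contains the pullback of $U$ under a retraction $A\to E$. So $v_2e|_A=0$ by (i). By (ii), $v_2e$ is nilpotent.

Suppose that $\eta_k$ is onto for all large $k$. By Lemma \ref{Lred}, $b_1^n(BP)=0$ for all large $n\equiv1$ mod $4$. The class $v_2$ has degree $-2(p^2-1)\equiv0$ mod $4$, and its cofiber is $b_1$. Hence $v_2$ is injective on $b_2^n(BP)$ for all large $n\equiv2$ mod $4$. Now $e$ has degree $2[P:E](1+p+p^2)$, which is $2$ mod $4$ and exceeds $2(p^2-1)$. For large odd $m$, all of $e^m,v_2e^m,\dots,v_2^me^m$ therefore lie in the range of injectivity. So $(v_2e)^m\ne0$, a contradiction.
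\end{proof}

\begin{lemma}\label{Lexc}
For $P=P(r,\epsilon)$, the map $\eta_1$ is not onto.
\end{lemma}

\begin{proof}
For groups of odd order, the stable map $H\Z\to I$ identifies the target of $\eta_1$ with $H^4$, and $\eta_1$ becomes $\pm\frac12p_1$. So its image is that of the additive map $q=c_1^2-2c_2$ on $RU_0$, and $q$ commutes with transfer on $RU_0$. We must show that $q(RU_0(P))\ne H^4(P)$.

{\it Step 1. A maximal subgroup.} In the notation of (\ref{pres}), put
$$\Gamma=\langle s_1,s_2\rangle,\qquad\Omega=\langle s_{r-2},s_{r-1}\rangle,\qquad Z=\langle s_{r-1}\rangle.$$
Then $\Gamma$ has index $3$ and $[\Gamma,\Gamma]=Z$. Let $\omega$ be a primitive cube root of unity and $\pi=\omega-1$. We have $\Gamma/Z\cong\Z[\omega]/\pi^{r-2}$, where $g$ acts by $\omega$ and $s_i$ corresponds to $\pi^{i-1}$. The subgroup $\Omega\cong(\Z/3)^2$ is central in $\Gamma$ but not in $P$. It follows that each element of $P-\Gamma$ has centralizer of order $9$. As $P$ has nine linear characters, the other irreducible characters vanish off $\Gamma$. So they are induced from $\Gamma$.

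The cubes in $\Gamma$ generate a subgroup of index $9$ which contains $\Omega$. So $\Gamma$ is metacyclic \cite[III.11.4]{Hup}. It is also minimal nonabelian. By R\'edei's description of such groups,
$$\Gamma\cong\Z/3^m\rtimes\Z/3^n,$$
with a generator acting by $1+3^{m-1}$. Here $m,n\ge2$, since the Frattini subgroup contains $\Omega$. The same formula defines a central extension $\Z/3^{m+1}\rtimes\Z/3^n$ of $\Gamma$. Its class restricts to a generator of $H^2(\Z/3^m;\F_3)$, and the extension is abelian over $\Omega$. Hence the mod $3$ spectral sequence of the semidirect product collapses, and
$$H^*(\Gamma;\F_3)=\Lambda(a,b)\otimes\F_3[y,z],\qquad|a|=|b|=1,\quad|y|=|z|=2.$$
On $\Omega$, the classes $a,b$ vanish and $y,z$ become the first Chern classes of a basis of characters. In even degrees, the kernel of restriction to $\Omega$ thus consists of the multiples of $t=ab$.

Choose $y$ so that its character on $\Omega$ is trivial on $Z$. The two dimensional space $H^2(\Gamma)/3$ is then spanned by $y$ and $t$. The element $g$ acts nontrivially on this space and on the characters of $\Omega$. After adjusting generators we may therefore assume
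$$(g-1)z=y,\qquad(g-1)y=t,\qquad(g-1)t=0.$$
Put $\theta=\tr_\Gamma^Pz$. Then $\theta|_\Gamma=(g-1)^2z=t$, while $\tr y=\tr t=0$.

{\it Step 2. Products.} Let $x,x'$ be a basis of $H^2(P)\cong(\Z/3)^2$. Let $\Pi\subset H^4(P)$ be spanned by $x^2$, $xx'$, and $x'^2$. The restrictions of $x$ and $x'$ to $H^2(\Gamma)\cong\Z[\omega]/\pi^{r-2}$ are invariant. So they are divisible by $\pi^{r-3}$, and hence by $3$. Consequently
\begin{equation}\label{prod}
\Pi|_\Gamma=0\ \text{ in }H^4(\Gamma),\qquad x\theta=x'\theta=0\ \text{ in }H^4(P;\F_3).
\end{equation}

For $j=0,1,2$ the action of $g$ on $H^j(\Gamma;\F_3)$ is a single Jordan block. The spectral sequence of $\Gamma\subset P$ thus gives $\dim H^2(P;\F_3)\le3$. So $x,x',\theta$ is a basis.

The quotient $\bar P=P/\langle s_3,\dots,s_{r-1}\rangle$ is nonabelian of order $27$ and exponent $3$. By Leary \cite[Theorem 7]{Le}, $H^2(\bar P;\F_3)$ has a basis $x,x',Y,Y'$ with
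$$YY'=xx',\qquad Y^2=xY',\qquad Y'^2=x'Y.$$
By the five term exact sequence, the kernel of inflation to $H^2(P;\F_3)$ has dimension at most one. So inflation is onto. Hence $\theta^2$ lies in the ideal generated by $x$ and $x'$. By (\ref{prod}), $\theta^2$ lies in the mod $3$ reduction of $\Pi$.

{\it Step 3. The image of $q$.} Let $W$ be an irreducible representation of $\Gamma$. Either $W$ is a character trivial on $Z$, or $W|_\Omega$ is three times a character. In both cases $q(W)|_\Omega$ is a multiple of $y^2|_\Omega$. So mod $3$,
$$q(W)\in\F_3y^2+t\cdot H^2(\Gamma;\F_3).$$
Now $\tr(tw)=\theta\tr w$ is a multiple of $\theta^2$ for every $w\in H^2(\Gamma;\F_3)$. So is $\tr(y^2)$, because $(g-1)(yz)=y^2+t(y+z)$. By Step 1, $RU_0(P)$ is spanned by the elements $\Ind_\Gamma^P(W-\dim W)$ and $1-\chi$, with $\chi$ linear. Therefore
$$q(RU_0(P))\subset\Pi+3H^4(P).$$
If $q$ were onto, it would follow that $H^4(P)=\Pi$. By (\ref{prod}), all of $H^4(P)$ would then restrict to zero on $\Gamma$.

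{\it Step 4. A nonzero restriction.} The element $c=s_{r-4}$ has order $9$, both in $\Gamma$ and in $\Gamma/Z$. Choose a character $\chi$ of $\Gamma$ whose restriction $\lambda$ to $\langle c\rangle$ is faithful. Then $\Ind_\Gamma^P\chi$ restricts to $\lambda^{a_0}+\lambda^{a_1}+\lambda^{a_2}$. We have $a_i\equiv1$ mod $3$, since $\pi c$ has order $3$ in $\Gamma/Z$. We have $\sum a_i\equiv0$ mod $9$, since $1+\omega+\omega^2=0$. Hence
$$\textstyle\sum a_i^2\equiv\sum(2a_i-1)\equiv-3\pmod 9.$$
So $q(\Ind_\Gamma^P\chi)$ restricts to $-3c_1(\lambda)^2\ne0$ on $\langle c\rangle$. By Step 3, $q$ is not onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
By Lemma \ref{Lgood}, condition (4) says that $P$ is good. Thus (3) implies (4) by Lemma \ref{Lodd}. Condition (4) implies (2) by (\ref{goal}) and Lemmas \ref{Lfin} and \ref{Lred}. Clearly (2) implies (1). If (1) holds, then by Lemmas \ref{Lrank} and \ref{Lexc} the group $P$ has rank at most two and is none of the groups $P(r,\epsilon)$. By Theorem \ref{Tbl}, every such group is admissible. This also proves the last two assertions of the theorem.
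\end{proof}

\begin{remark}\label{R}
Rank two does not suffice at the prime $2$. Let $X=S^3/Q_8$ and consider
$$x=h\cdot[X\times X]\in\Tko_7(B(Q_8\times Q_8)).$$
In the Atiyah--Hirzebruch spectral sequence, $x$ is represented by the mod $2$ fundamental class in $E^2_{6,1}$. Only $d^2$, which is dual to $Sq^2$, can hit this class. The generator $w$ of $H^3(Q_8;\F_2)$ is a polynomial in classes of degree one, and all such polynomials vanish above degree $3$. So $Sq^2(w\times w)=0$, while $w\times w$ is nonzero on $X\times X$. Thus $x\neq0$.

On the other hand, $h[X]$ dies in periodic $K$ theory, because $\TKO_4(BQ_8)$ is dual to $KO^9(BQ_8)=0$. Hence $x$ dies there too, and all its eta invariants vanish.
\end{remark}

\end{document}
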